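\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{alg}[thm]{Algorithm}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\calw}{\mathcal{W}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title[One output determines a nonlinear network]{One output determines a nonlinear network: affine uniqueness and identifiable scalings}
\author{Claude}
\date{Autonomous unpublished manuscript}

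\begin{abstract}
Two minimal linear systems with the same output differ by a linear change of variables. We prove a nonlinear counterpart for polynomial networks with generic leaks and a non-nilpotent leading part. One generic trajectory of one output, reachable from every vertex, determines such a network up to an affine change of variables, among all polynomial systems of no greater degree and dimension. The interactions may be sparse and need not be generic. We deduce that on every strongly connected graph with at least three vertices, one vertex of a Lotka--Volterra model, an SIS model, or a compartment model with second-order leaks determines the graph and all parameters, up to scaling and relabeling. The same holds for Michaelis--Menten leaks. We also prove a graph criterion for the rational observability of an arbitrary rational vector field with generic inflows and leaks.
\par
\noindent\emph{Keywords:} Identifiability, Observability, Nonlinear compartment models, Reparametrization
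\end{abstract}

\maketitle

\section{Introduction}

An ODE model is \emph{structurally identifiable} if its parameters can be recovered from exact measurements of its output. When some state variables are hidden this usually fails for a harmless reason: the units of the hidden variables cannot be known. One would like to know when this is the only reason, since rescaling then gives an identifiable model with the same biological meaning.

Meshkat and Sullivant \cite{MS} studied this problem for linear compartment models with a leak in every compartment and with input and output in one. They reduced it to a dimension count, and showed that rescaling can succeed on a graph with $n$ vertices only if there are at most $2n-2$ edges. Baaijens and Draisma \cite{BD} turned the count into a rank condition. The linear theory is tractable because of Kalman's theorem \cite{Kalman} that minimal realizations of the same data differ by a \emph{linear} map.

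For nonlinear models, the corresponding theorems give only an analytic \cite{Sussmann} or birational \cite{Nemcova} map, which must be found by solving partial differential equations \cite{ECCG,VGR}. Vajda, Godfrey and Rabitz \cite{VGR} observed that this map was linear in all their examples, and Vajda and Rabitz \cite{VR} proved linearity for homogeneous systems. Current algorithms \cite{DPR,HOPY,MOS} treat one model at a time. There are theorems for special families, such as the enzymatic networks of \cite{JPS}, and the survey \cite[Section 4]{Survey} asks for further families with scaling or affine reparametrizations. We address the following question.

\begin{ques}
Which nonlinear networks are determined by a single output, up to an affine or a scaling change of variables?
\end{ques}

We keep the assumption of \cite{MS} that every compartment leaks. A \emph{leaky system} has the form
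\begin{equation}\label{eq:main}
\dot x_i=X_i(x)=F_i(x)-r_ix_i+c_ix_i^{e}\quad(1\le i\le n),\qquad y=h(x).
\end{equation}
Here $F$ is any rational vector field, $h$ is any polynomial, and either $e=0$ (inflows) or $e=2$ (second-order leaks). Only $r$, $c$ and the initial state are assumed generic. The system is \emph{output connectable} if every variable influences $h$ through a chain of dependencies.

A polynomial vector field $X$ of degree $d\ge2$, with part $X^{[d]}$ of degree $d$, is \emph{non-nilpotent} if there is no $\xi\in\cc^n\setminus\{0\}$ for which
\begin{equation}\label{eq:nil}
X^{[d]}(\xi)=0\quad\text{and}\quad\text{the Jacobian matrix }DX^{[d]}(\xi)\text{ is nilpotent}.
\end{equation}
For a leaky system with $e=d=2$, non-nilpotence is automatic.

\begin{thm}\label{thm:main}
Consider an output connectable, non-nilpotent polynomial leaky system of degree $d\ge2$. Let $\dot z=Y(z)$, $y=g(z)$ be any polynomial system in $N$ variables with a trajectory $z(t)$ that gives the same output $y(t)$.
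\begin{enumerate}
\item We have $N\ge n$. If $N=n$, then $z(t)$ is Zariski dense in $\cc^N$.
\item If $z(t)$ is Zariski dense, there is a polynomial map $\varphi$ of degree at most $(\deg Y-1)/(d-1)$ with
\[
x(t)=\varphi(z(t)),\qquad D\varphi\cdot Y=X\circ\varphi,\qquad g=h\circ\varphi.
\]
\item In particular, if $N\le n$ and $\deg Y\le d$, the two systems differ by an invertible affine change of variables.
\end{enumerate}
\end{thm}

The interactions $F$ may have any sparsity pattern and any relations among their coefficients, as in mass-action kinetics. The competing system need not be generic or have the same graph. No input is used. For four classical families we can say exactly which changes of variables occur.

\begin{thm}\label{thm:four}
Let $G$ be a strongly connected graph with $n\ge3$ vertices. Let the matrix $A$ have a free entry $a_{ij}$ when $i=j$ or $j\to i$ is an edge, and zeros elsewhere. Consider one of the following models, with generic parameters and initial state:
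\begin{align*}
&\textup{(a)}&\dot x_i&=(Ax)_i-s_ix_i^2&&\text{second-order leaks},\\
&\textup{(b)}&\dot x_i&=(Ax)_i-V_ix_i/(K_i+x_i),\ \ K_i\neq0&&\text{Michaelis--Menten leaks},\\
&\textup{(c)}&\dot x_i&=x_i\bigl(s_i+(Ax)_i\bigr)&&\text{Lotka--Volterra},\\
&\textup{(d)}&\dot x_i&=(1-x_i)(Ax)_i-s_ix_i&&\text{SIS epidemic}.
\end{align*}
Suppose that a system of the same type, with any parameters and on any graph with at most $n$ vertices, has a trajectory with first coordinate $x_1(t)$. Then it arises from the given system by permuting and rescaling $x_2,\dots,x_n$. In case \textup{(d)} only a permutation occurs.
\end{thm}

Thus these models have an identifiable scaling reparametrization whatever the number of edges, in contrast with the bound $2n-2$ for linear leaks. Both theorems rest on the following observability result.

\begin{thm}\label{thm:obs}
Consider a leaky system that either has $e=0$, or is polynomial and non-nilpotent. Every $x_i$ is a rational function of $y,\dot y,\ddot y,\dots$ if and only if the system is output connectable.
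\end{thm}

For $e=0$ there is no condition on $F$ beyond rationality. This proves, for all such open networks and in a global form, the graphical rule proposed by Liu, Slotine and Barab\'asi \cite{LSB}. The embedding theorem of Takens \cite{Takens} and the network results of Joly \cite{Joly} use genericity in an infinite-dimensional space of functions. Here only $2n$ coefficients are generic.

Section \ref{sec:ident} fixes definitions and gives tests for non-nilpotence. Section \ref{sec:obs} proves Theorem \ref{thm:obs} by expanding the system at an equilibrium. Section \ref{sec:affine} proves Theorem \ref{thm:main} by excluding poles of the change of variables. Section \ref{sec:scaling} proves Theorem \ref{thm:four} and a nonlinear version of the main theorem of \cite{MS}. Section \ref{sec:alg} gives an algorithm and examples showing that the hypotheses are needed.

\section{Identifiability and Leaky Systems}\label{sec:ident}

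We work over $\cc$, and trajectories are germs at $t=0$. A vector field $X$ defines the derivation $\delta=\sum X_i\,\partial/\partial x_i$ of $\cc(x)$. A trajectory is \emph{dense} if its coordinates are algebraically independent over $\cc$. The standard basis vectors are $\ee_1,\dots,\ee_n$.

A tuple of numbers is \emph{generic} over a field if it is algebraically independent over that field. In \eqref{eq:main}, let $k\subset\cc$ be the algebraic closure of the field generated by the coefficients of $F$ and $h$. The standing assumption on a leaky system is that $(r,c,x(0))$ is generic over $k$. In a model with free parameters, generic means generic over $\qq$.

\begin{defn}
The \emph{graph} of $X$ has an edge $j\to i$ when $j\ne i$ and $\partial X_i/\partial x_j\ne0$. The system is \emph{output connectable} if every vertex has a directed path, possibly of length zero, to a vertex $i$ with $\partial h/\partial x_i\ne0$.
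\end{defn}

The variables that have such a path form a closed subsystem which already produces $y$. So output connectability is necessary in Theorems \ref{thm:main} and \ref{thm:obs}.

\begin{defn}
Consider a model with output $x_1$. A \emph{scaling reparametrization} replaces each $x_i$ by $f_ix_i$, where $f_1=1$ and $f_2,\dots,f_n$ are nonzero rational functions of the parameters. Take a generic output, and rescale all members of the model that produce it and at which the $f_i$ are finite and nonzero. The reparametrization is \emph{identifiable} if this gives finitely many vector fields, and \emph{globally identifiable} if it gives one.
\end{defn}

\begin{rmk}
Suppose that the competing systems range over a fixed finite-dimensional model. Equality of all derivatives of the two outputs at $t=0$ is a Zariski closed condition. Hence the parameters and initial states for which Theorem \ref{thm:main}(3) or Theorem \ref{thm:four} fails form a constructible set with no generic point. Both results therefore hold outside a proper subvariety, and in particular for almost all positive real data. They also apply when an input is available, since the input can be set to zero.
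\end{rmk}

\begin{ex}\label{ex:run}
The linear compartment model with matrix
\[
A=\begin{pmatrix}a_{11}&a_{12}&0&0\\a_{21}&a_{22}&a_{23}&0\\0&0&a_{33}&a_{34}\\0&a_{42}&a_{43}&a_{44}\end{pmatrix}
\]
has no identifiable scaling reparametrization \cite[Example 6.3]{MS}. Adding leaks $-s_ix_i^2$ gives a leaky system with $e=2$, $r_i=-a_{ii}$ and $c_i=-s_i$. We return to it in Example \ref{ex:run2}.
\end{ex}

\begin{prop}\label{prop:tests}
Non-nilpotence is a Zariski open condition on $X^{[d]}$. It holds in each of the following cases.
\begin{enumerate}
\item The coefficients of $x_i^d$ in $X_i$, for $1\le i\le n$, are generic over the other coefficients of $X^{[d]}$.
\item We have $d=2$ and $X^{[2]}_i=x_i(Ax)_i$ with $\det A\ne0$.
\item The field $X$ comes from a bimolecular mass-action network with generic rates, whose species can be partitioned into an ordered list of blocks $\{P\}$ or $\{P,P'\}$ as follows. Each block has a reaction, with reactants $2P$ or $P+P'$, that changes the amount of every species in the block and of no species in an earlier block.
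\end{enumerate}
\end{prop}

\begin{proof}
The conditions \eqref{eq:nil} are closed and homogeneous in $\xi$, which gives openness. So for an irreducible family it suffices to find one non-nilpotent member.

For (1), the field $\sum x_i^d\ee_i$ has no nonzero zero. By openness, $X$ is non-nilpotent when the $n$ coefficients are large and equal.

For (2), assume \eqref{eq:nil}. If $\xi_i\ne0$, then $(A\xi)_i=0$. If $\xi_i=0$, then $(A\xi)_i$ is an eigenvalue of the Jacobian, so it vanishes too. Hence $\xi=0$.

For (3), set the rates of all other bimolecular reactions to zero, and assume \eqref{eq:nil}. Taking the blocks in order, we find $\xi_P^2=0$ or $\xi_P\xi_{P'}=0$ in each block. The Jacobian is block triangular. The diagonal block of a pair has trace $\gamma\xi_P+\gamma'\xi_{P'}$ with $\gamma,\gamma'\ne0$. This trace vanishes, so $\xi=0$.
\end{proof}

For instance, (3) covers the susceptible and infected classes of a multi-group SIR model, through the reactions $S_i+I_i\to2I_i$.

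\section{Equilibria and Observability}\label{sec:obs}

We begin with an estimate that is used throughout. The valuation of a vector or matrix is the least valuation of its entries. The \emph{leading matrix} of a nonzero matrix is obtained by dividing by an entry of least valuation and passing to the residue field.

\begin{lemma}\label{lem:growth}
Let $E\supset\cc$ be a field with a $\cc$-linear derivation $\delta$ and a real valuation $v$ that is trivial on $\cc$. Let $x\in E^n$ satisfy $\delta x=X(x)$, and put $J=DX(x)$. Suppose that $\mu\ge0$ and that
\begin{enumerate}
\item[(i)] $v(\delta f)\ge v(f)-\mu$ for all $f\in E$;
\item[(ii)] $\delta\Phi+\Phi B=J\Phi$ for some $n\times N$ matrix $\Phi$ of rank $n$ and some $N\times N$ matrix $B$ with $v(B)\ge-\mu$.
\end{enumerate}
If $v(J)<-\mu$, then the leading matrix of $J$ is nilpotent. If $X$ is polynomial of degree $d$ and non-nilpotent, then $v(x)\ge-\mu/(d-1)$.
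\end{lemma}

\begin{proof}
Put $\nabla\Psi=\delta\Psi+\Psi B$. Then $\nabla^m\Phi=J_m\Phi$, where $J_0=I$ and $J_{m+1}=\delta J_m+J_mJ$. Since $\Phi$ has a right inverse, there is a constant $C$ with $v(J_m)\ge-C-m\mu$ for all $m$. If $v(J)<-\mu$, induction gives $v(J_m-J^m)>m\,v(J)$. A leading matrix that is not nilpotent would then give $v(J_m)=m\,v(J)$, which is impossible for large $m$.

For the last claim, suppose that $v(x)=v(x_i)<-\mu/(d-1)$. Let $\xi\neq0$ be the residue of $x/x_i$. Since $v(\delta x)\ge v(x)-\mu>d\,v(x)$, we have $X^{[d]}(\xi)=0$. The residue of $J/x_i^{d-1}$ is $DX^{[d]}(\xi)$, which is nilpotent by the first part. By the Nullstellensatz, \eqref{eq:nil} also has a nonzero solution over $\cc$, a contradiction.
\end{proof}

The use of iterated derivatives follows the classical treatment of irregular singular points \cite{Katz}. Non-nilpotence is modeled on the criterion of McQuillan and Panazzolo \cite{MP} for log canonical singularities of vector fields.

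For the rest of this section, \eqref{eq:main} is an output connectable leaky system.

\begin{lemma}\label{lem:eq}
There is an equilibrium $p$, generic over $k$, such that $J=DX(p)$ and $\omega=dh(p)$ have the following properties.
\begin{enumerate}
\item The eigenvalues $\nu_1,\dots,\nu_n$ of $J$ are linearly independent over $\qq$.
\item The rows $\omega,\omega J,\dots,\omega J^{n-1}$ are linearly independent.
\item We have $\omega J^{-1}\ee_j\ne0$ for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(r,c)$ vary for the moment. Consider the variety of triples $(p,r,c)$ with $X(p)=0$, where $F$ is regular at $p$ and all $p_i\ne0$. The equations $X_i(p)=0$ and $J_{ii}=\lambda_i$ are linear in $(r_i,c_i)$, with determinant $(1-e)p_i^e$. So $(p,\lambda)$ are coordinates on this variety. The projection to $(r,c)$ is a local isomorphism where $\det J\ne0$, and hence is dominant.

Our generic $(r,c)$ therefore has a preimage. Since $k(r,c)\subset k(p,\lambda)$, the tuple $(p,\lambda)$ is generic over $k$. The entries of $\omega$ and the off-diagonal entries of $J$ lie in $k(p)$, and they vanish only when the corresponding partial derivatives vanish identically.

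As polynomials in $\lambda$, the coefficients of the characteristic polynomial of $J$ have the elementary symmetric functions as leading forms, up to sign. So the eigenvalues are algebraically independent, which gives (1).

If (2) fails, there is an eigenvector $u$, say $Ju=\nu u$, with $\omega u=0$. Let $S$ be its support, and scale one coordinate to be $1$. For $i\in S$,
\[
\lambda_i=\nu-\sum_{l\ne i}J_{il}u_l/u_i.
\]
Hence $\nu$ and the other $|S|-1$ nonzero coordinates are generic over $k(p)$. In particular, the $u_l$ with $l\in S$ are linearly independent over $k(p)$. The equations $\omega u=0$ and $(Ju)_i=0$ for $i\notin S$ now show that $h$ involves no variable in $S$ and that no edge leaves $S$. This contradicts output connectability.

For (3), let $u=J^{-1}\ee_j$ have support $S$. Solving $Ju=\ee_j$ for the $\lambda_i$ with $i\in S$ shows that $(u_l)_{l\in S}$ is generic over $k(p)$. The remaining rows show that no edge leaves $S$. So $\omega u=0$ would give the same contradiction.
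\end{proof}

Fix positive real numbers $\beta_1,\dots,\beta_n$ that are linearly independent over $\qq$, and order $\qq^n$ by $\alpha\mapsto\alpha\cdot\beta$. Let $H$ be the field of Hahn series $f=\sum_{\alpha\in\qq^n}f_\alpha w^\alpha$ with complex coefficients and well-ordered support. It is algebraically closed \cite{MacLane}. Put
\[
v(f)=\min\{\alpha\cdot\beta:f_\alpha\ne0\},\qquad \delta f=\sum(\alpha\cdot\nu)f_\alpha w^\alpha.
\]
Then $v(\delta f)\ge v(f)$, and $v(f)\ge0$ implies $v(\delta f)>0$. By Lemma \ref{lem:eq}(1), the field of constants of $H$ is $\cc$.

Poincar\'e's theorem says that a vector field is formally linearizable at an equilibrium with nonresonant eigenvalues \cite[Section 4]{IY}. It gives power series $x(w)\in\cc[[w]]^n$, with constant term $p$ and invertible linear part, such that $\delta x=X(x)$. In this way we regard $\cc(x)$ as a differential subfield of $H$.

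\begin{lemma}\label{lem:dense}
The trajectory $x(t)$ is dense.
\end{lemma}

\begin{proof}
The field of constants of $\cc(x)$ is $\cc$. So the Wronskian, with respect to $\delta$, of any finite set of distinct monomials is a nonzero element of $k(r,c)(x)$. It does not vanish at the generic initial state. Hence these monomials are linearly independent along $x(t)$.
\end{proof}

We will use Abhyankar's inequality \cite[Section 3.4]{EP}. If a valuation on a field $E\supset k$ is trivial on $k$ and has residue field $\kappa$, then
\begin{equation}\label{eq:abh}
\trdeg_k\kappa+\dim_\qq\bigl(v(E^*)\otimes\qq\bigr)\le\trdeg_kE.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:obs}]
Necessity was noted in Section \ref{sec:ident}. For sufficiency, put $E_0=\cc(h,\delta h,\delta^2h,\dots)$ and $\Psi=(h,\delta h,\dots,\delta^{n-1}h)$. The rows of $D\Psi(p)$ are the $\omega J^m$, so this matrix is invertible. Thus $\cc(x)$ is finite over $E_0$, and its degree is the number of $E_0$-embeddings $\cc(x)\to H$.

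Each such embedding commutes with $\delta$, because derivations extend uniquely to algebraic extensions. So the image $\tilde x$ of $x$ satisfies
\[
\delta\tilde x=X(\tilde x),\qquad\Psi(\tilde x)=\Psi(x).
\]
We must prove that $\tilde x=x$.

\emph{Step 1: We have $v(\tilde x)\ge0$, and the constant term $q$ of $\tilde x$ is an equilibrium.}

Suppose first that $X$ is polynomial and non-nilpotent. The derivations $w_j\,\partial/\partial w_j$ commute with $\delta$, so $\Phi=(w_j\,\partial\tilde x_i/\partial w_j)$ satisfies $\delta\Phi=DX(\tilde x)\Phi$. Applying them to $\Psi(\tilde x)=\Psi(x)$ shows that $\Phi$ is invertible. Lemma \ref{lem:growth} with $\mu=0$ gives $v(\tilde x)\ge0$. Taking constant terms gives $X(q)=0$.

Now suppose that $e=0$ and $F$ is arbitrary. Let $\kappa\subset\cc$ be the residue field of $k(\tilde x)$. Let $S=\{j:v(\tilde x_j)<0\}$, and let $\rho$ be the dimension of the $\qq$-span of the $v(\tilde x_j)$ with $j\in S$. By \eqref{eq:abh}, $\trdeg_k\kappa\le n-\rho$.

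The vectors $m\in\zz^S$ with $v(\tilde x^m)=0$ form a lattice of rank $|S|-\rho$. For each of them,
\[
\sum_{j\in S}m_j\frac{F_j(\tilde x)}{\tilde x_j}=\frac{\delta(\tilde x^m)}{\tilde x^m}+\sum_{j\in S}m_jr_j-\sum_{j\in S}\frac{m_jc_j}{\tilde x_j}.
\]
Taking residues shows that $\sum m_jr_j\in\kappa$. Thus $\kappa\cap k(r)$ has transcendence degree at least $|S|-\rho$ over $k$, and
\[
\trdeg_{k(r)}\kappa(r)\le n-|S|.
\]
For $j\notin S$, the residue of $F_j(\tilde x)=\delta\tilde x_j+r_j\tilde x_j-c_j$ shows that $c_j\in\kappa(r)$. So $\kappa$ is algebraic over $k(r,\,c_j:j\notin S)$.

The residue of $h(\tilde x)=h(x)$ is $h(p)$, so $h(p)\in\kappa$. For $j\in S$, the derivation $\partial/\partial c_j$ of the algebraic closure of $k(r,c)$ must therefore kill $h(p)$. But differentiating $X(p)=0$ gives
\[
\partial h(p)/\partial c_j=-\omega J^{-1}\ee_j\ne0.
\]
Hence $S=\emptyset$ and $\trdeg_k\kappa=n$. By \eqref{eq:abh}, $v$ is trivial on $k(\tilde x)$, so $q$ is generic over $k$. In particular $F$ is regular at $q$, and again $X(q)=0$.

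\emph{Step 2: We have $q=p$.}

Let $I=\{i:q_i=p_i\}$ and $T=\{i:q_i\ne0,\ q_i\neq p_i\}$. For $i\in T$, the equations $X_i(p)=X_i(q)=0$ are linear in $(r_i,c_i)$ with determinant $q_ip_i^e-p_iq_i^e\ne0$. So $r_i,c_i\in k(p,q)$. For $i\notin T$ we have $c_i\in k(p,r_i)$. Thus $k(r,c)$ lies in the field generated over $k$ by the $2n$ numbers
\[
p_1,\dots,p_n,\qquad q_i\ \ (i\in T),\qquad r_i\ \ (i\notin T),
\]
which must be generic.

It follows that the equations $h(p)=h(q)$ and $F_i(p)=F_i(q)$, for $i\in I$, are identities in these numbers. Their right sides do not involve $p_j$ for $j\notin I$. So $h$ and the $F_i$ with $i\in I$ involve only variables in $I$. Output connectability forces $I=\{1,\dots,n\}$.

\emph{Step 3: We have $\tilde x=x$.}

Write $\Psi(\tilde x)-\Psi(x)=M(\tilde x,x)(\tilde x-x)$, where $M$ is a matrix of rational functions that is regular at $(p,p)$ and equals $D\Psi(p)$ there. Both $\tilde x$ and $x$ have constant term $p$, so $M(\tilde x,x)$ is invertible. The left side is zero, and the claim follows.
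\end{proof}

\begin{cor}\label{cor:rational}
Consider an output connectable system as in Theorem \ref{thm:obs}. Suppose that a trajectory $z(t)$ of a rational system $(Y,g)$ in $N$ variables gives the same output. Then $N\ge n$, and $z(t)$ is dense if $N=n$. If $z(t)$ is dense, then $x(t)=\varphi(z(t))$ for a dominant rational map $\varphi$ with $D\varphi\cdot Y=X\circ\varphi$ and $g=h\circ\varphi$.
\end{cor}

\begin{proof}
The field $\cc(z(t))$ contains all derivatives of $y(t)$. By Theorem \ref{thm:obs} and Lemma \ref{lem:dense}, it contains $\cc(x(t))$, which has transcendence degree $n$. A rational identity that holds along a dense trajectory holds identically.
\end{proof}

In this situation we identify $x$ with $\varphi\in\cc(z)^n$, and write $\delta$ for the derivation defined by $Y$. Differentiating $D\varphi\cdot Y=X\circ\varphi$ gives the identity in Lemma \ref{lem:growth}(ii), with
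\begin{equation}\label{eq:phi}
\Phi=D\varphi,\qquad B=DY.
\end{equation}

\section{Affine Changes of Variables}\label{sec:affine}

This section proves Theorem \ref{thm:main}, whose hypotheses we now assume. We first reduce it to a statement about quadratic systems.

\begin{proof}[Beginning of the proof of Theorem \ref{thm:main}]
Corollary \ref{cor:rational} gives (1) and a dominant rational map $\varphi$. Apply Lemma \ref{lem:growth} to $\cc(z)$, using \eqref{eq:phi}, with $v=-\deg$ and $\mu=\max(\deg Y-1,0)$. It shows that $\deg\varphi\le\mu/(d-1)$. So (2) and (3) follow once $\varphi$ is known to be a polynomial.

Suppose that $\varphi$ has a pole along an irreducible hypersurface $P=0$. For the order of vanishing along $P$, Lemma \ref{lem:growth} applies with $\mu=1$, and with $\mu=0$ if $P$ divides $\delta P$. Hence $d=2$, the pole is simple, and $P$ does not divide $\delta P$. In particular, the proof is complete for $d\ge3$.
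\end{proof}

For $d=2$ such poles do occur in systems without leaks, as Example \ref{ex:painleve} shows. We exclude them using the Kovalevskaya--Painlev\'e analysis of Laurent series solutions (see \cite{Goriely}). The new point is that generic leaks always obstruct them.

\begin{prop}\label{prop:poles}
Let $d=2$. There is no family of solutions
\[
x(t,\theta)=\sum_{m\ge0}\xi^{(m)}(\theta)\,t^{m-1},\qquad\xi^{(0)}(\theta)\ne0,
\]
with $\theta$ in a ball, such that $t\,x$ and $h(x)$ are holomorphic near $t=0$ and the map $(t,\theta)\mapsto x$ has generic rank $n$.
\end{prop}

\begin{proof}
Suppose that there is such a family. Write $X(x)=Q(x,x)+Lx+b$, with $Q$ symmetric and bilinear. Put $\xi=\xi^{(0)}$ and $U=DX^{[2]}(\xi)$. The coefficient of $t^{-2}$ in the equation gives $Q(\xi,\xi)=-\xi$, so $U\xi=-2\xi$.

\emph{Step 1: The spectrum of $U$.}

Pass to a smaller ball on which, for each $\theta$, the partial derivatives of $x$ span the $n$-dimensional solution space $\calw$ of
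\[
\dot\psi=DX(x)\psi=(U/t+O(1))\psi.
\]
Let $\calw_j$ consist of the solutions of order at least $j$ in $t$. Taking leading coefficients embeds $\calw_j/\calw_{j+1}$ in $\ker(U-j)$. By counting dimensions, all these embeddings are isomorphisms, and $U$ is diagonalizable with integer eigenvalues. In particular, its characteristic polynomial $\chi$ does not depend on $\theta$.

Consider the algebraic set of all $\zeta$ such that $Q(\zeta,\zeta)=-\zeta$ and $DX^{[2]}(\zeta)$ has characteristic polynomial $\chi$. If it were infinite it would be unbounded, and a limit of $\zeta/\|\zeta\|$ would satisfy \eqref{eq:nil}. So it is finite, and $\xi$ does not depend on $\theta$.

The $\theta$-derivatives of $x$ therefore lie in $\calw_0$, and they span a space of dimension at least $n-1$. Thus $-2$ is a simple eigenvalue of $U$, and the others are nonnegative integers.

\emph{Step 2: Laurent solutions exist for all leak rates.}

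A series with leading coefficient $\xi$ solves the system exactly when $(m-1-U)\xi^{(m)}=R_m$ for all $m\ge1$, where
\[
R_m=\sum_{0<l<m}Q(\xi^{(l)},\xi^{(m-l)})+L\xi^{(m-1)}+\begin{cases}b&m=2,\\0&m\ne2.\end{cases}
\]
Let $\Pi_m$ be the eigenprojection onto $\ker(m-1-U)$. Let $S_m$ be zero on this kernel and inverse to $m-1-U$ on the other eigenspaces. For
\[
a=(a_m)\in\bigoplus_{m\ge1}\ker(m-1-U)\cong\cc^{n-1},
\]
define recursively $\xi^{(m)}=S_mR_m+a_m$. This gives a formal solution if and only if
\begin{equation}\label{eq:compat}
\Pi_mR_m=0\quad\text{for all }m\ge1,
\end{equation}
and every solution with leading coefficient $\xi$ arises in this way.

Our family corresponds to a holomorphic map $a(\theta)$. Its $\theta$-derivatives span $n-1$ dimensions, so the image of $a(\theta)$ contains an open set. Hence \eqref{eq:compat} holds for all $a$.

Since $U+I$ is invertible, $\xi$ is an isolated solution of $Q(\xi,\xi)=-\xi$. So \eqref{eq:compat} consists of polynomial equations in $(a,L,b)$ whose coefficients are algebraic over those of $Q$. They lie in $k$ if $e=0$, and are algebraic over $k(c)$ if $e=2$. By genericity, \eqref{eq:compat} holds for \emph{all} values of $r$, and also for all values of $c$ when $e=0$.

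\emph{Step 3: A residue computation.}

Take $a=0$. Replacing $(L,b)$ by $(\varepsilon L,\varepsilon^2b)$ multiplies $R_m$ by $\varepsilon^m$, so it preserves \eqref{eq:compat}. Let $r',c'\in\cc^n$ be arbitrary, except that $c'=0$ if $e=2$. Choose $r_i=r_i'+1/\varepsilon$, and choose $c=c'/\varepsilon$ if $e=0$. With $L'=DF(0)-\diag(r')$, we find that
\[
\dot x=Q(x,x)-x+\varepsilon(L'x+c')+\varepsilon^2F(0)
\]
has a formal Laurent solution with leading coefficient $\xi$ whose coefficients are polynomials in $\varepsilon$.

At $\varepsilon=0$ the recursion stays in $\cc\xi$. There the solution is $u\xi$ with $\dot u=-u^2-u$, so $u=1/(\exp(t)-1)$. The coefficient $\psi$ of $\varepsilon$ is a Laurent series satisfying
\[
\dot\psi=(uU-I)\psi+uL'\xi+c'.
\]
Let $\eta$ be a left eigenvector of $U$ with eigenvalue $j\ge0$. Put $\tau=1-\exp(-t)$, so that $u=\dot\tau/\tau$. Then
\[
d\bigl(\exp(t)\,\tau^{-j}\,\eta\psi\bigr)=\left(\frac{\eta L'\xi}{\tau^{j+1}(1-\tau)}+\frac{\eta c'}{\tau^{j}(1-\tau)^2}\right)d\tau.
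\]
The differential of a Laurent series has residue zero. Hence
\begin{equation}\label{eq:res}
\eta L'\xi+j\,\eta c'=0.
\end{equation}

\emph{Step 4: The pole is visible in the output.}

The vectors $\eta$ span the annihilator of $\xi$. So \eqref{eq:res} with $c'=0$ gives $L'\xi\in\cc\xi$ for all $r'$. This forces $\xi=\xi_i\ee_i$ for some $i$, and $DF(0)\ee_i\in\cc\ee_i$. Also $Q(\ee_i,\ee_i)\in\cc\ee_i$. Thus the monomials $x_i$ and $x_i^2$ occur in no $X_l$ with $l\ne i$.

Let $\bar U$ be the matrix induced by $U$ on $\cc^n/\cc\ee_i$. Its $(l,m)$ entry is $\xi_i$ times the coefficient of $x_ix_m$ in $X_l$. It is diagonalizable, and its eigenvalues are the integers $j$ above.

If $e=0$, varying $c'$ in \eqref{eq:res} gives $j=0$. If $e=2$, then $\xi_i=-1/(c_i+f)$ for some $f\in k$, so $\xi_i\notin k$. The entries of $\bar U/\xi_i$ lie in $k$, so $j/\xi_i\in k$, and again $j=0$. In both cases $\bar U=0$, so no edge leaves $i$. By output connectability, $h$ involves $x_i$.

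Now $a=a_1$ ranges over an open subset of $\ker U$, which is a complement of $\cc\ee_i$. So the $x_l$ with $l\ne i$ are holomorphic at $t=0$, and their values there fill an open set. Since $x_i$ has a pole, so does $h(x)$ for general $\theta$. This is a contradiction.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm:main}]
Choose a point of the hypersurface $P=0$ at which $\delta P\ne0$ and $P\varphi$ is regular and nonzero. Let $\theta$ be local coordinates on the hypersurface, and let $z(t,\theta)$ be the flow of $Y$ starting from it. Then $(t,\theta)$ are local coordinates on $\cc^N$, and $P$ is $t$ times a unit. The map $\varphi$ is dominant, and $h\circ\varphi=g$ is a polynomial. So the family $\varphi(z(t,\theta))$ contradicts Proposition \ref{prop:poles}.
\end{proof}

\section{Scaling Reparametrizations of Network Models}\label{sec:scaling}

We now prove Theorem \ref{thm:four}. Two lemmas reduce affine maps to scalings.

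\begin{lemma}\label{lem:origin}
In models \textup{(a)}, \textup{(b)} and \textup{(d)}, the only equilibrium $q$ with $q_1=0$ is $q=0$.
\end{lemma}

\begin{proof}
Let $S$ be the support of $q$. For $i\in S$, the $i$th equation can be solved for $s_i$, or for $V_i$ in case (b). So $(q_i)_{i\in S}$ is generic over $\qq(A)$. For $i\notin S$ the equation reads $(Aq)_i=0$, so no edge leaves $S$. Since $1\notin S$ and $G$ is strongly connected, $S$ is empty.
\end{proof}

\begin{lemma}\label{lem:forms}
Let $\delta x_i=x_i(\rho_i+(Ax)_i)+\gamma_i$, with $A$ as in Theorem \ref{thm:four} and the $\rho_i$ distinct. Suppose that $\ell$ and $m$ are affine functions, $\ell$ is not constant, and $\delta\ell-m\ell$ is constant. Then $\ell$ is a multiple of a coordinate.
\end{lemma}

\begin{proof}
Write $\ell=\ell_0+\sum\ell_ix_i$ and $m=m_0+\sum m_ix_i$, and let $S=\{i\ge1:\ell_i\ne0\}$. The coefficient of $x_i$ gives $\ell_i\rho_i=m_0\ell_i+m_i\ell_0$. If $\ell_0=0$, then $\rho_i=m_0$ for all $i\in S$, and we are done.

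Suppose that $\ell_0\ne0$. Then $m_l=0$ for $l\notin S$. For $i\in S$ and $l\notin S$, the coefficient of $x_ix_l$ gives $a_{il}=m_l=0$. By strong connectivity, $S$ contains every vertex. The other quadratic terms give $m_i=a_{ii}$ and
\[
\ell_i(a_{ij}-a_{jj})=-\ell_j(a_{ji}-a_{ii}).
\]
Multiplying these equations for $(i,j)=(1,2),(2,3),(3,1)$ yields
\[
(a_{12}-a_{22})(a_{23}-a_{33})(a_{31}-a_{11})=-(a_{21}-a_{11})(a_{32}-a_{22})(a_{13}-a_{33}).
\]
The monomial $a_{11}a_{22}a_{33}$ has opposite signs on the two sides. This contradicts genericity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four} for \textup{(a)}, \textup{(c)} and \textup{(d)}]
These are leaky systems with $e=d=2$ and graph $G$. The pairs $(r_i,c_i)$ are $(-a_{ii},-s_i)$, $(-s_i,a_{ii})$ and $(s_i-a_{ii},-a_{ii})$, respectively. By Proposition \ref{prop:tests}(1) and Theorem \ref{thm:main}, the state $z$ of the competing system satisfies $x=Tz+q$, with $T$ invertible and $x_1=z_1$. The point $z=0$ is an equilibrium, so $q$ is an equilibrium with $q_1=0$. Tildes will denote the competing parameters.

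In case (a), Lemma \ref{lem:origin} gives $q=0$. The quadratic terms give
\[
s_i\Bigl(\sum_jT_{ij}z_j\Bigr)^2=\sum_jT_{ij}\tilde s_jz_j^2.
\]
So each row of $T$ has exactly one nonzero entry.

In case (c), apply Lemma \ref{lem:forms} to each $\ell=z_j$.

In case (d), the variables $1-x_i$ satisfy a system as in Lemma \ref{lem:forms}, with $\rho_i=-s_i-\sum_ja_{ij}$ and $\gamma_i=s_i$. The functions $\ell=1-z_j$ satisfy its hypothesis, so each is a multiple of some $1-x_i$. Since $q=0$ by Lemma \ref{lem:origin}, every multiplier is $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four} for \textup{(b)}]
Put $w=x+K$, $b=-AK-V$ and $W_i=V_iK_i$. Then
\begin{equation}\label{eq:mm}
\delta w_i=(Aw+b)_i+W_i/w_i.
\end{equation}
The Jacobian determinant of $(K,V)\mapsto(b,W)$ is $\pm\det(\diag(V)-\diag(K)A)$, which is nonzero. So $(A,b,W,w(0))$ is generic, and \eqref{eq:mm} is a leaky system with $e=0$.

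Shift the competing system in the same way, to $\delta z_j=(\tilde Az+\tilde b)_j+\tilde W_j/z_j$. By Corollary \ref{cor:rational}, it has $n$ variables and $w\in\cc(z)^n$. Put $u_i=1/w_i$.

\emph{Step 1: The shape of $u_i$.}

The Jacobian of \eqref{eq:mm} is $A-\diag(W_iu_i^2)$. If $v(u)<0$, its leading matrix is diagonal and nonzero. So $v(u)\ge-\mu/2$ whenever Lemma \ref{lem:growth} applies with \eqref{eq:phi}. We use three kinds of valuations.
\begin{itemize}
\item Along a hypersurface that is not a pole of the competing vector field, take $\mu=1$. This shows that $u_i$ is a Laurent polynomial, with no pole along $z_j=0$ unless $\tilde W_j\ne0$.
\item For the lowest total degree in a subset of the variables, take $\mu=2$. This shows that the negative exponents in any monomial of $u_i$ sum to at least $-1$.
\item For $v=-\deg$, take $\mu=0$. This shows that $\deg u_i\le0$.
\end{itemize}
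It follows that $u_i=\alpha_i+\sum_j\ell_{ij}/z_j$, where $\alpha_i\in\cc$ and $\ell_{ij}$ is an affine function of the variables other than $z_j$.

\emph{Step 2: The poles of $w$.}

Consider an irreducible hypersurface that is either a pole of the competing vector field or is not invariant. Along it, $v(\delta f)<v(f)$ whenever $v(f)\ne0$. If $v(w)=v(w_l)<0$, then \eqref{eq:mm} gives $v(\delta w_l)\ge v(w_l)$, which is impossible. So $w$ has no pole along such a hypersurface.

\emph{Step 3: Each $w_i$ depends on one variable.}

Suppose that $\ell_{ij}\ne0$. Then $\tilde W_j\neq0$ and $w_i=z_j/\ell_{ij}+O(z_j^2)$. By Step 2, we may restrict the identity $w_i\,\delta w_i=W_i+w_i(Aw+b)_i$ to $z_j=0$. This gives $\tilde W_j/\ell_{ij}^2=W_i$, so $\ell_{ij}$ is constant.

Thus $u$ is an invertible affine function of the variables $\zeta_j=1/z_j$. The terms of degree three in $\delta u_i$, as a rational function of $\zeta$, give
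\[
W_i\Bigl(\sum_j\ell_{ij}\zeta_j\Bigr)^3=\sum_j\ell_{ij}\tilde W_j\zeta_j^3.
\]
So $\ell_{ij}\ne0$ for exactly one $j$, and $w_i=z_j/(\alpha_iz_j+\ell_{ij})$.

\emph{Step 4: The map is a scaling.}

If $\alpha_i\ne0$, then the hyperplane $z_j=-\ell_{ij}/\alpha_i$ is invariant by Step 2. So $\delta z_j$ involves no other variable, and $\delta w_i\in\cc(w_i)$. This is impossible, since some edge enters $i$. Hence $\alpha_i=0$.

Undoing the shifts, the change of variables is a permutation and a scaling, followed by a translation by some $q$ with $q_1=0$. The point $q$ is the image of the origin of the competing system. It is not a pole, because all $\tilde K_j\ne0$, so it is an equilibrium. Lemma \ref{lem:origin} gives $q=0$.
\end{proof}

\begin{cor}\label{cor:scaling}
Each model in Theorem \ref{thm:four} has an identifiable scaling reparametrization by monomials. The number of rescaled systems that fit a generic output equals the number of automorphisms of $G$ fixing vertex $1$.
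\end{cor}

\begin{proof}
In (a) and (b), use the unique rescaling that sets the entries of $A$ on a spanning tree equal to $1$, as in \cite[Section 4]{MS}. In (c), take $f_i=a_{ii}$ for $i\ge2$. In (d), take $f_i=1$. By Theorem \ref{thm:four}, only the permutation remains, and it must preserve $G$. Different permutations give different systems, because the diagonal entries of the linear part at the origin are distinct and unchanged by scaling.
\end{proof}

\begin{rmk}
The proof of (c) also applies when both systems have the output $x_1+\dots+x_n$, and then all scaling factors are $1$. So one exact curve of total biomass determines a generic Lotka--Volterra community on $G$ up to the names of the species, among all communities with at most $n$ species.
\end{rmk}

We finish with a nonlinear version of \cite[Theorem 1.2]{MS} and of the rank criterion in \cite{BD}. A \emph{monomial model} $\calm$ is the span of finitely many vector fields $x^\alpha\ee_i$, with output $x_1$.

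\begin{thm}\label{thm:monomial}
Let $\calm$ be a monomial model that contains all $x_i\ee_i$ and all $x_i^e\ee_i$, for a fixed $e\in\{0,2\}$. Suppose that its generic member $X$ is output connectable and non-nilpotent. Let $\mathfrak z$ be the space of affine vector fields $Z$ with $Z_1=0$ and $[Z,X]\in\calm$. The following are equivalent.
\begin{enumerate}
\item Some scaling reparametrization of $\calm$ is identifiable.
\item Some scaling reparametrization by Laurent monomials is identifiable.
\item We have $\dim\mathfrak z=n-1$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Gamma$ be the connected group of invertible affine maps that preserve $x_1$. By Theorem \ref{thm:main}, the members of $\calm$ that produce the output of $X$ form the set $\Gamma X\cap\calm$. An element of $\Gamma$ fixing $X$ fixes every $\delta^mx_1$, so it is trivial by Theorem \ref{thm:obs}. Hence $\Gamma X\cap\calm$ is the injective image of the fiber over $X$ of the map $(\gamma,X')\mapsto\gamma X'$ on $\Gamma\times\calm$.

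This map is $\Gamma$-equivariant, so the fiber over $X$ is a general fiber. It has pure dimension equal to that of the kernel of the differential at $(1,X)$, which is $\dim\mathfrak z$. The torus of scalings of $x_2,\dots,x_n$ acts freely on $\Gamma X\cap\calm$. If (1) holds, a neighborhood of $X$ in this set lies in finitely many orbits, which gives (3).

If (3) holds, the whole set is a finite union of orbits. Since $X$ has trivial stabilizer, the weights of the coefficients generate the character lattice of the torus. So there are Laurent monomials $f_i$ in the coefficients such that each $f_ix_i$ is invariant. This rescaling is constant on orbits, which gives (2). Finally, (2) implies (1).
\end{proof}

\section{Algorithms and Examples}\label{sec:alg}

For the models covered by Theorem \ref{thm:main}, differential elimination can be replaced by a comparison of coefficients.

\begin{alg}(Finding all indistinguishable parameter values)

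\noindent Input: A polynomial model $(X_\theta,h_\theta)$ whose generic member satisfies the hypotheses of Theorem \ref{thm:main}.\\
Output: All $\tilde\theta$ that can produce the output of a generic $\theta$.
\begin{enumerate}
\item Introduce an unknown invertible matrix $T$ and an unknown vector $q$.
\item Equate the coefficients of the monomials in $z$ in
\[
TX_{\tilde\theta}(z)=X_\theta(Tz+q),\qquad h_{\tilde\theta}(z)=h_\theta(Tz+q).
\]
\item Return the $\tilde\theta$ for which these equations have a solution $(T,q)$.
\end{enumerate}
\end{alg}

For a monomial model, Theorem \ref{thm:monomial} decides the existence of an identifiable scaling by one rank computation.

\begin{ex}\label{ex:run2}
In Example \ref{ex:run}, take $(f_1,\dots,f_4)=(1,\,a_{12},\,a_{12}a_{23},\,a_{12}a_{23}a_{34})$. The rescaled model has the eleven coefficients
\[
a_{11},\dots,a_{44},\qquad a_{12}a_{21},\quad a_{34}a_{43},\quad a_{23}a_{34}a_{42},\qquad s_1/f_1,\dots,s_4/f_4.
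\]
The graph has no nontrivial automorphism fixing vertex $1$. By Corollary \ref{cor:scaling}, all eleven are globally identifiable.
\end{ex}

The last two examples show that neither non-nilpotence nor the leaks can be omitted from Theorem \ref{thm:main}.

\begin{ex}
Take $e=0$, $F=(x_2,x_3,x_1^2)$ and $y=x_1$. The graph is a cycle, but $\xi=\ee_2$ satisfies \eqref{eq:nil}. The variables $z=(x_1,x_2,x_3+x_1^2)$ satisfy another quadratic system with the same output. By Lemma \ref{lem:dense}, $x(t)$ is not an affine function of $z(t)$.
\end{ex}

\begin{ex}\label{ex:painleve}
Consider three species in cyclic competition, with inflows but no leaks:
\[
\dot x_i=x_i(x_{i+1}-x_{i+2})+c_i\quad(i\bmod3),\qquad y=x_1.
\]
The quadratic part vanishes only at the multiples of the $\ee_i$ and of $(1,1,1)$. At these vectors its Jacobian has eigenvalues $0,\pm1$ and $0,\pm\sqrt{-3}$, respectively. So the system is non-nilpotent. However,
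\[
z=(x_1,\ x_2+c_1/x_1,\ x_3-c_1/x_1)
\]
solves the same equations with inflows $(-c_1,\,c_2+c_1,\,c_3+c_1)$, and has the same output. This system is the symmetric form of the fourth Painlev\'e equation, and the map is one of its B\"acklund transformations \cite{NY}.
\end{ex}

Non-nilpotence requires every variable to occur in a term of top degree. So Theorem \ref{thm:main} does not cover networks with purely linear intermediates, although Theorem \ref{thm:obs} does when $e=0$. These networks lie between the models treated here and those of \cite{MS}.

\begin{ques}
For which mass-action networks with linear intermediates does the conclusion of Theorem \ref{thm:main}(3) hold?
\end{ques}

\end{document}
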